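\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}

\begin{document}

\title[Convergence of the Bayliss--Turkel conditions]{Convergence of the Bayliss--Turkel radiation conditions for the acoustic wave scattering in a fixed domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider an acoustic wave scattered by a bounded obstacle or inhomogeneous medium in two or three dimensions. The open domain is truncated by a fixed sphere, on which the Bayliss--Turkel radiation condition of order $m$ is imposed. The truncated solution is shown to converge as $m\to\infty$. In three dimensions, the relative error in the energy norm at time $t$ is at most $\exp(Cq^mt)-1$, where $C$ and $q<1$ depend only on the radius of a ball containing the scatterer and the initial data, and the infimum of the possible rates $q$ is found explicitly. A corresponding estimate, explicit in the wavenumber, is obtained for the Helmholtz equation. In two dimensions the conditions come from a divergent expansion, but they still converge: the error is $O(e^{-\kappa\sqrt{km}})$ at a fixed wavenumber $k$ and $O(e^{-\kappa m/T})$ on a time interval of length $T$. Examples show that the time-harmonic rates are sharp, up to the value of $\kappa$, and that every order $m\geq2$ is exponentially unstable for some penetrable ball.
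\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the accuracy of local radiation boundary conditions for acoustic scattering problems. Since such a problem is posed in an open domain, a volume discretization requires an artificial boundary and a condition on it. One of the oldest and most widely used choices is the sequence of conditions $\cB_mu=0$, $m=1,2,\dots$, which was introduced on circles and spheres by Bayliss and Turkel \cite{BT} for the wave equation and by Bayliss, Gunzburger, and Turkel \cite{BGT} for the Helmholtz equation. Hagstrom and Hariharan \cite{HH} rewrote the sequence with auxiliary functions on the boundary, which made any order practical; see also \cite{HT} and the survey \cite{H99}. In a computation the boundary is kept close to the scatterer and the order is raised. We address the question whether, and how fast, the solution then converges.

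The classical estimates for these conditions \cite{BT,BGT,G} describe a different limit, in which the order is fixed and the boundary moves to infinity. In three dimensions the condition of order $m$ is exact for the spherical harmonics of degree less than $m$ \cite{HH}, but this leaves the remaining harmonics uncontrolled. In two dimensions the underlying far-field expansion diverges, and the conditions have been regarded as only asymptotic \cite{VAD}. More is known for the Pad\'e conditions of Engquist and Majda \cite{EM}. On a flat boundary, their error was estimated by Hagstrom \cite{H97}, who proved convergence in the order on finite time intervals, and by Diaz and Joly \cite{DJ}. Galkowski, Lafontaine, and Spence \cite{GLS1} point out that many questions on the dependence of the error on the order, the time, and the frequency have no rigorous answer. For smooth nontrapping sound-soft obstacles they obtain sharp high-frequency bounds for each Pad\'e condition, with constants and frequency thresholds which depend on the order in an unspecified way. To our knowledge, the convergence of the Bayliss--Turkel sequence for a general scatterer in a fixed domain has not been proved in either dimension.

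By contrast, convergence is well understood for the two other common truncations. The perfectly matched layer (PML) of B\'erenger \cite{B} is exponentially accurate, and frequency-explicit estimates are available for radial and Cartesian layers \cite{GLS2,AGS}. The Dirichlet-to-Neumann (DtN) method \cite{KG} uses an exact but nonlocal operator, whose series has to be truncated. The truncation error is not small in the operator norm, but it is exponentially small on waves which have crossed a homogeneous layer; see \cite{HNPX,BJLY}. We likewise estimate the boundary condition only on such waves.

The Bayliss--Turkel conditions present two further difficulties. First, for $m\geq2$ they are not dissipative. They feed energy into some evanescent modes, and we show that this can produce exponentially growing solutions. Hence stability cannot follow from an energy inequality and has to be deduced from accuracy. Second, such a deduction tolerates no loss of derivatives. The reflected wave must be estimated uniformly in the order, the angular degree, and the complex frequency, across the propagating, glancing, and evanescent regimes.

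Specifically, we take the unit sphere as the artificial boundary and allow any scatterer in a ball of radius $a<1$, with no smoothness or nontrapping assumption. The main tool is an identity for the squared moduli of the auxiliary functions which contains neither the angular degree nor the real frequency. Summed with Chebyshev weights, it shows that the auxiliary functions of an outgoing wave decay geometrically. A discrete Wronskian then bounds the reflection coefficient by a product of two of them. In three dimensions we find that the error in the ball of radius $c\in[a,1]$ decays with the exact rate
\[
\frac{1-\sqrt{1-ac}}{1+\sqrt{1-ac}}
\]
per order. Thus an order $m=O(\log(T/\epsilon))$ gives the accuracy $\epsilon$ up to the time $T$, for all scatterers and all finite energy data in the ball of radius $a$. For nontrapping time-harmonic problems the order can be chosen independently of the wavenumber. In two dimensions we prove that $m=O(T\log(T/\epsilon))$ is sufficient, and that the time-harmonic error decays root-exponentially.

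Section \ref{s:pf} describes the scattering problem, and Section \ref{s:bvp} introduces its truncation. In Section \ref{s:ro}, the truncated problem is reduced to an equation involving a reflection operator. Section \ref{s:ea} contains the main theorems and their proofs. Section \ref{s:ex} presents three examples on sharpness and instability, and Section \ref{s:c} closes with some remaining questions.

\section{Problem formulation}\label{s:pf}

Let $d\in\{2,3\}$, $r=|x|$, $B_c=\{x\in\mathbb R^d:r<c\}$, and $\Gamma=\partial B_1$. Other radii of the artificial boundary are obtained by scaling. Fix $0<a<1$ and let $\Sigma=\{a<r<2\}$. A \emph{scatterer} consists of the following data:
\begin{itemize}
\item a closed, possibly empty, set $\mathcal O\subset\overline B_a$, with complement $\Omega=\mathbb R^d\setminus\mathcal O$;
\item a real function $\rho$ and a real symmetric matrix function $A$ on $\Omega$, which are measurable, bounded, and uniformly positive, with $\rho=1$ and $A=I$ for $r>a$;
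\item a closed subspace $V$ of $H^1(\Omega)$ containing $H_0^1(\Omega)$.
\end{itemize}
The choice of $V$ covers sound-soft, sound-hard, and mixed obstacles. We write $\Omega_c=\Omega\cap B_c$ and denote by $V_1$ the space of restrictions of $V$ to $\Omega_1$.

The time-dependent problem is
\begin{equation}\label{wave}
\rho\,\partial_t^2u-\nabla\cdot(A\nabla u)=0\quad\text{in }\Omega\times(0,\infty),\qquad u|_{t=0}=u^0,\quad \partial_tu|_{t=0}=u^1,
\end{equation}
in the weak form associated with $V$, where $u^0\in V$ and $u^1\in L^2(\Omega)$ vanish for $r>a$. Define the local energy
\[
E_c(u;t)=\int_{\Omega_c}\big(\rho|\partial_tu|^2+A\nabla u\cdot\nabla\bar u\big)\,{\rm d}x.
\]
The total energy $E_\infty(u;t)$ is constant in time and is denoted by $E^0$.

Next let $s\in\mathbb C\setminus\{0\}$ with $\sigma:=\Re s\geq0$. The value $s=-{\rm i}k$ gives the Helmholtz equation with wavenumber $k$. A solution of $\Delta u=s^2u$ near infinity is called \emph{outgoing} if it is in $H^1$ near infinity when $\sigma>0$, and if it satisfies the Sommerfeld condition $\partial_ru+su=o(r^{(1-d)/2})$ when $\sigma=0$. We say that $s$ is \emph{admissible} if for each $f\in L^2(\Sigma)$, extended by zero, the equation
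\begin{equation}\label{helm}
s^2\rho v-\nabla\cdot(A\nabla v)=f\quad\text{in }\Omega
\end{equation}
has a unique outgoing weak solution $v=G(s)f$ which is locally in $V$, and if
\[
M(s):=\sup_{\|f\|_{L^2(\Sigma)}=1}\|G(s)f\|_{s,2}<\infty.
\]
Here
\[
\|v\|_{s,c}^2=\int_{\Omega_c}\big(A\nabla v\cdot\nabla\bar v+|s|^2\rho|v|^2\big)\,{\rm d}x+\int_{a<r<c}|v|^2\,{\rm d}x.
\]
Thus admissibility only means that the original problem is well-posed. Let $G_0(s)$ be the outgoing inverse of $s^2-\Delta$ in $\mathbb R^d$. For functions on a whole ball we use the norm
\[
\tn{v}_{s,c}^2=\int_{B_c}\big(|\nabla v|^2+(1+|s|^2)|v|^2\big)\,{\rm d}x.
\]

We write $X\lesssim Y$ if $X\leq CY$ with a constant which depends only on the fixed radii and cutoff functions and on the rate $q$ below. It never depends on the scatterer, the order, the angular degree, the frequency, or the time.

\begin{lemma}\label{l:res}
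Let $\ell(s)=1$ if $d=3$ and $\ell(s)=1+|s|^{-1}$ if $d=2$. Every $s$ with $\sigma>0$ is admissible, and $M(s)\lesssim\ell(s)/\sigma$. For all $s\neq0$ with $\sigma\geq0$,
\begin{equation}\label{free}
\tn{G_0(s)g}_{s,2}\lesssim\ell(s)\|g\|_{L^2}\quad\forall\,g\in L^2(B_2).
\end{equation}
\end{lemma}

\begin{proof}
For $\sigma>0$, we test \eqref{helm} with $sv$ and take the real part. This shows coercivity and gives
\[
\int_\Omega\big(A\nabla v\cdot\nabla\bar v+|s|^2\rho|v|^2\big)\,{\rm d}x\leq\sigma^{-2}\|f\|_{L^2}^2.
\]
The bound for $M(s)$ follows directly if $d=2$. If $d=3$ we also use Hardy's inequality
\begin{equation}\label{hardy}
\int_{r>a}r^{-2}|v|^2\,{\rm d}x\leq4\int_{r>a}|\partial_rv|^2\,{\rm d}x,
\end{equation}
which needs no boundary condition at $r=a$.

For $\sigma>0$, $G_0g$ and $sG_0g$ are the Laplace transforms of $w$ and $\partial_tw$, where $w$ is the free wave with data $(0,g)$. For $t\leq5$ we have $\|w\|_{H^1}+\|\partial_tw\|_{L^2}\lesssim\|g\|_{L^2}$. For $t\geq5$ and $x\in B_2$, the wave vanishes if $d=3$. If $d=2$, it has the kernel $(2\pi)^{-1}(t^2-|x-y|^2)^{-1/2}=O(t^{-1})$, whose first derivatives in $t$ and $x$ are $O(t^{-2})$. One integration by parts in $t$ in the undifferentiated term proves \eqref{free}. The case $\sigma=0$ follows by passing to the limit.
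\end{proof}

\section{The boundary value problem}\label{s:bvp}

In this section, we define the truncated problems. The Bayliss--Turkel operators are
\[
\cB_0=1,\qquad \cB_{j+1}=\Big(\partial_t+\partial_r+\frac{4j+d-1}{2r}\Big)\cB_j,
\]
where $\partial_t$ is replaced by $s$ in the frequency domain.

Let $S$ run through a real orthonormal basis of spherical harmonics, and let $n$ be the degree of $S$. The \emph{coefficient} of a function $U$ is
\[
U_S(r)=r^{(d-1)/2}\int_\Gamma U(r\hat x)S(\hat x)\,{\rm d}\hat x.
\]
Define
\[
\nu=n+\frac d2-1,\quad \lambda_j=\nu^2-\Big(j+\frac12\Big)^2,\quad \mu_j=|\lambda_j|^{1/2},\quad \Lambda_j=\prod_{l=0}^{j-1}|\lambda_l|.
\]
In both dimensions $\lambda_j>0$ if and only if $j<n$. Moreover, $\lambda_j=0$ only for $d=3$ and $j=n$. If $\Delta U=s^2U$ for $a<r<1$, then $y=U_S$ satisfies
\begin{equation}\label{ode}
y''=(s^2+\lambda_0r^{-2})y,
\end{equation}
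and therefore extends to all $r>0$. The coefficients $y_j$ of $r^j\cB_jU$ are given by
\begin{equation}\label{up}
y_0=y,\qquad y_{j+1}=(rs+r\partial_r+j)y_j.
\end{equation}
We understand the condition $\cB_mU=0$ on $\Gamma$ as $y_m(1)=0$ for every $S$. This agrees with the classical meaning for smooth $U$ and requires no regularity up to $\Gamma$.

Let $u\in H^1(\Sigma)$ be an outgoing solution of $\Delta u=s^2u$ in $r>a$. For instance, $u$ may be the field of a source in $\overline B_a$ or the scattered field of a plane wave. Its approximation $u_m=u+\xi$ has the same sources and the same data on the obstacle. Hence the truncated problem is to find $\xi\in V_1$ such that
\begin{equation}\label{bvp}
\begin{cases}
s^2\rho\xi-\nabla\cdot(A\nabla\xi)=0&\text{in }\Omega_1,\\
\cB_m(u+\xi)=0&\text{on }\Gamma,
\end{cases}
\end{equation}
where the first equation is tested with the functions in $V$ that are supported in $B_1$.

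Now let $u$ solve \eqref{wave}. Its Laplace transform $\hat u(s)$ is outgoing in $r>a$ for $\sigma>0$. We call $u_m=u+\xi$ a solution of the \emph{truncated wave problem} if $\xi=0$ for $t<0$ and, for some $\sigma_0>0$,
\[
e^{-\sigma_0t}\xi\in L^2(\mathbb R;V_1)\cap H^1(\mathbb R;L^2(\Omega_1))
\]
and $\hat\xi(s)$ solves \eqref{bvp} with the field $\hat u(s)$ whenever $\sigma>\sigma_0$. This is the Laplace transformed form of \eqref{wave} in $\Omega_1$ with $\cB_mu_m=0$ on $\Gamma$.

\section{The reflection operator}\label{s:ro}

In this section, we solve the truncated problem without a scatterer and reduce the general case to it.

Let $\mathcal H_j=r^2s^2+2jrs-r^2\partial_r^2+\lambda_0$. Expanding the products gives
\begin{align*}
(rs-r\partial_r+j+1)(rs+r\partial_r+j)&=\mathcal H_j-\lambda_j,\\
(rs+r\partial_r+j)(rs-r\partial_r+j+1)&=\mathcal H_{j+1}-\lambda_j.
\end{align*}
If $y$ solves \eqref{ode}, then $\mathcal H_0y_0=0$, and induction shows that $\mathcal H_jy_j=0$ and
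\begin{equation}\label{down}
(rs-r\partial_r+j+1)y_{j+1}=-\lambda_jy_j,\quad j\geq0.
\end{equation}
Combining \eqref{up} and \eqref{down}, we obtain the recurrence of Hagstrom and Hariharan \cite{HH}:
\begin{equation}\label{rec}
y_{j+1}=2(rs+j)y_j+\lambda_{j-1}y_{j-1},\quad j\geq1.
\end{equation}
For $0\leq j\leq n$, let $p_j=e^{2\sigma r}|y_j|^2/\Lambda_j$. For $j<n$, we multiply \eqref{up} by $2\bar y_j/\Lambda_j$ and \eqref{down} by $2\bar y_{j+1}/\Lambda_{j+1}$ and add the real parts. Since $\Lambda_{j+1}=\lambda_j\Lambda_j$, the mixed terms cancel, and
\begin{equation}\label{key}
r(p_j-p_{j+1})'+2jp_j+\big(2(j+1)+4\sigma r\big)p_{j+1}=0,\quad0\leq j<n.
\end{equation}
The coefficients of \eqref{key} contain neither $n$ nor $\Im s$. Related identities occur in the $r^p$-weighted estimates for waves commuted with $r^2(\partial_t+\partial_r)$; see \cite{AAG}.

The regular and the outgoing solutions of \eqref{ode} are
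\[
\phi(r)=r^{1/2}I_\nu(sr),\qquad\psi(r)=r^{1/2}K_\nu(sr),
\]
where $I_\nu$ and $K_\nu$ are the modified Bessel functions. Let $\phi_j$ and $\psi_j$ be the corresponding sequences \eqref{up}. From $\phi'\psi-\phi\psi'=1$ and \eqref{rec} we get the discrete Wronskian relation
\begin{equation}\label{cas}
|\phi_{j+1}\psi_j-\phi_j\psi_{j+1}|=r\Lambda_j,\quad j\geq0.
\end{equation}
Define $N(c)=\tn{r^{(1-d)/2}\phi S}_{s,c}$. The first lemma is a Rellich type estimate in the disk.

\begin{lemma}\label{l:rel}
If $d=2$, then $|\phi(1)|\leq2|\phi_1(1)|$ and $N(1)\lesssim|\phi_1(1)|$.
\end{lemma}

\begin{proof}
Let $f(r)=I_n(sr)$, $U=fS$, and $W=sf+f'$. Green's formula reads
\begin{equation}\label{green}
rf'\bar f=\int_{B_r}\big(|\nabla U|^2+s^2|U|^2\big)\,{\rm d}x.
\end{equation}
Hence $\Re(\bar s\bar ff')\geq0$, and so $\Re(sf\overline W)\geq|sf|^2$. Bessel's equation gives $W'=sW-f'/r+n^2f/r^2$. Therefore
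\begin{align*}
(r^2|W|^2)'&=2r\Re(sf\overline W)+n^2(|f|^2)'+2\sigma\big(r^2|W|^2+n^2|f|^2\big)\\
&\geq2r|sf|^2+n^2(|f|^2)'.
\end{align*}
As $nf(0)=0$, integration yields $|W(1)|^2\geq2|s|^2\|U\|_{L^2(B_1)}^2$. Using $\phi_1(1)=W(1)+f(1)/2$ and \eqref{green}, we find
\begin{align*}
|\phi_1(1)|^2&=\big(\tfrac14+\sigma\big)|f(1)|^2+\Re\big(f'(1)\bar f(1)\big)+|W(1)|^2\\
&\geq\tfrac14|f(1)|^2+\|\nabla U\|_{L^2(B_1)}^2+|s|^2\|U\|_{L^2(B_1)}^2.
\end{align*}
It remains to note that $\|U\|_{L^2(B_1)}\lesssim\|\nabla U\|_{L^2(B_1)}+|f(1)|$.
\end{proof}

\begin{lemma}\label{l:reg}
For all $j\geq0$, it holds that $|\phi_{j+1}(1)|\geq\mu_j|\phi_j(1)|$ and $\phi_{j+1}(1)\neq0$.
\end{lemma}

\begin{proof}
For $y=\phi$, each $p_j$ tends to zero as $r\to0$. If $j<n$, then $p_j-p_{j+1}$ is nonincreasing by \eqref{key}. Thus $p_j\leq p_{j+1}$, which is the inequality. For $j=n$ the inequality is trivial if $d=3$, and it is contained in Lemma \ref{l:rel} if $d=2$ and $n=0$.

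In all other cases we have $j\geq1$ and $\mu_{j-1}+\mu_j\leq2j$. Indeed, $\mu_l\leq l+\frac12$ for $l\geq n$, and for $d=2$ and $j=n\geq1$ the sum is $(n-\frac14)^{1/2}+(n+\frac14)^{1/2}\leq2n$. By \eqref{rec} and induction, at $r=1$,
\[
|\phi_{j+1}|\geq2j|\phi_j|-\mu_{j-1}^2|\phi_{j-1}|\geq(2j-\mu_{j-1})|\phi_j|\geq\mu_j|\phi_j|.
\]

Suppose that $j$ is the first index with $\phi_{j+1}(1)=0$. If $\mu_j>0$, then $\phi_j(1)=0$. This forces $j=0$ and $\phi(1)=\phi'(1)=0$, which is impossible. If $\mu_j=0$, then $d=3$ and $j=n$. In this case $e^{sr}\psi$ is a polynomial of degree $n$ in $1/r$, so that $\psi_{n+1}=0$ by \eqref{up}. This contradicts \eqref{cas}, since $\Lambda_n>0$.
\end{proof}

By Lemma \ref{l:reg}, the reflection coefficient $R_{mn}=\psi_m(1)/\phi_m(1)$ is defined for all $m\geq1$. Fix $a_1\in(a,1)$. For $g\in L^2(B_{a_1})$, the coefficient of $G_0g$ equals $\psi(r)\int_0^{a_1}\phi g_S\,{\rm d}r$ for $r>a_1$. We therefore define the reflection operator $\cR_m=\cR_m(s)$ by
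\[
(\cR_mg)_S(r)=-R_{mn}\,\phi(r)\int_0^{a_1}\phi g_S\,{\rm d}r.
\]
By orthogonality, its norm from $L^2(B_{a_1})$ to $(H^1(B_c),\tn{\cdot}_{s,c})$ is
\begin{equation}\label{delta}
\delta(c)=\sup_{n\geq0}|R_{mn}|\,\|\phi\|_{L^2(0,a_1)}N(c).
\end{equation}
If $\delta(c)<\infty$, then $v=\cR_mg$ solves $\Delta v=s^2v$ in $B_c$. Lemmas \ref{l:3d} and \ref{l:2d} below show that $\delta(1)$ is finite and locally bounded in $s$. Consequently $\cR_m(s)$ is analytic for $\sigma>0$, and $U=(G_0+\cR_m)g$ is an $H^1(B_1)$ solution of
\begin{equation}\label{freebvp}
(s^2-\Delta)U=g\quad\text{in }B_1,\qquad\cB_mU=0\quad\text{on }\Gamma.
\end{equation}
It is the only one, because the coefficients of a homogeneous solution are multiples of $\phi$ and $\phi_m(1)\neq0$.

The scatterer is now inserted by the cutoff construction of black box scattering \cite{SZ}. Choose radial functions $\chi_0,\chi_1\in C_0^\infty(B_{a_1})$ such that $\chi_0=1$ near $\overline B_a$ and $\chi_1=1$ near the support of $\chi_0$. The commutators $L_i=[\Delta,\chi_i]$ are first order operators with coefficients supported in $\Sigma\cap B_{a_1}$.

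\begin{lemma}\label{l:red}
There is a constant $C_0$, depending only on the cutoff functions, with the following property. If $s$ is admissible and $C_0\delta(a_1)M(s)\leq1$, then \eqref{bvp} has a unique solution. It is given by
\begin{equation}\label{rep}
\xi=(1-\chi_0)v-GL_0v,\quad v=\cR_mg,\quad g=(I+L_1GL_0\cR_m)^{-1}L_1u,
\end{equation}
where $\|g\|_{L^2}\lesssim\|u\|_{H^1(\Sigma)}$. For $a\leq c\leq1$ and $c_1\geq\max(a_1,c)$,
\begin{equation}\label{err}
\|\xi\|_{s,c}\lesssim\delta(c_1)(1+M(s))\|u\|_{H^1(\Sigma)}.
\end{equation}
\end{lemma}

\begin{proof}
The norm of $L_1GL_0\cR_m$ on $L^2(B_{a_1})$ is $\lesssim\delta(a_1)M(s)$, hence at most $1/2$ for a suitable $C_0$. Then \eqref{rep} is well defined and satisfies the stated bounds. It remains to identify it with the solution of \eqref{bvp}.

Let $v$ be any solution of $\Delta v=s^2v$ in $B_1$. Then $L_1v=(\Delta-s^2)(\chi_1v)$, and Green's formula shows that $\cR_mL_1v=0$. Since $\chi_0=0$ near the support of $\nabla\chi_1$, we obtain
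\begin{equation}\label{can}
\cR_mL_1\big((1-\chi_0)v-GL_0v\big)=-\cR_mL_1GL_0v.
\end{equation}

Suppose that $\xi$ solves \eqref{bvp}, and let $U=u+\xi$. The function $(1-\chi_1)U$ solves \eqref{freebvp} with the source $L_1U$. Hence
\begin{equation}\label{glue}
(1-\chi_1)U=G_0L_1U+v,\qquad v=\cR_mL_1U.
\end{equation}
For $a_1<r<1$ this says that $\xi-v=G_0L_1U-u$. Thus $\xi-(1-\chi_0)v$ extends to an outgoing solution of \eqref{helm} with $f=-L_0v$, which proves the first formula in \eqref{rep}. By \eqref{can}, $v=\cR_mg$ with $g=L_1u-L_1GL_0v$, and this $g$ is the one in \eqref{rep}. Uniqueness follows.

Conversely, define $\xi$ by \eqref{rep} and let $U=u+\xi$. Then $\xi\in V_1$ satisfies the first equation of \eqref{bvp}, and $v=\cR_mL_1U$ by \eqref{can}. The function $w=(1-\chi_1)U-v$ solves $(s^2-\Delta)w=L_1U$ in $B_1$, and it agrees with the outgoing field $u-GL_0v$ for $r>a_1$. Hence $w=G_0L_1U$. So \eqref{glue} holds, and $\cB_mU=0$ on $\Gamma$.
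\end{proof}

\section{The error analysis}\label{s:ea}

Introduce the increasing function
\[
Q(\tau)=\frac{1-\sqrt{1-\tau}}{1+\sqrt{1-\tau}},\quad0<\tau<1.
\]
Our main results are the next two theorems, one for each dimension.

\begin{theorem}\label{t:3d}
Let $d=3$, $a\leq c\leq1$, and $Q(ac)<q<1$. There is a constant $C=C(a,c,q)$ such that the following statements hold for every scatterer and every $m\geq1$.

{\rm(i)} If $s$ is admissible and $Cq^mM(s)\leq1$, then \eqref{bvp} has a unique solution, and
\[
\|u-u_m\|_{s,c}\leq Cq^m(1+M(s))\|u\|_{H^1(\Sigma)}.
\]

{\rm(ii)} The truncated wave problem has a unique solution, and
\[
E_c(u-u_m;t)^{1/2}\leq\big(e^{Cq^mt}-1\big)(E^0)^{1/2}\quad\forall\,t\geq0.
\]

{\rm(iii)} If $M_*=\sup_{\Re s>0}M(s)$ is finite and $Cq^mM_*\leq1$, then
\[
\sup_{t\geq0}E_c(u-u_m;t)\leq CM_*q^{2m}\int_0^\infty\|u(t)\|_{H^1(\Sigma)}^2\,{\rm d}t.
\]

Both {\rm(i)} and {\rm(ii)} are false if $0<q<Q(ac)$.
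\end{theorem}

\begin{theorem}\label{t:2d}
Let $d=2$. There are positive constants $C,\kappa,\kappa'$, depending only on $a$, such that the following statements hold for every scatterer and every $m\geq1$, where
\[
\epsilon_m(s)=(1+|s|^{-1})^2\exp\big(-\kappa\min\{m,\sqrt{m|s|}\}\big).
\]

{\rm(i)} If $s$ is admissible and $C\epsilon_m(s)M(s)\leq1$, then \eqref{bvp} has a unique solution, and
\[
\|u-u_m\|_{s,1}\leq C\epsilon_m(s)(1+M(s))\|u\|_{H^1(\Sigma)}.
\]

{\rm(ii)} The truncated wave problem has a unique solution. If $T\geq1$ and $m\geq CT\log(2T)$, then
\[
\int_0^TE_1(u-u_m;t)\,{\rm d}t\leq Ce^{-\kappa'm/T}E^0.
\]
\end{theorem}

For $a=1/2$, the rate in Theorem \ref{t:3d} is about $0.172$ in the whole domain and $0.072$ in $B_a$. The latter value $Q(a^2)$ equals $\tan^2(\vartheta/2)$, where $\vartheta=\arcsin a$ is the largest angle of incidence on $\Gamma$ of a ray from $B_a$. If $M(-{\rm i}k)$ is bounded for $k\geq1$, as it is for smooth nontrapping obstacles, then one order gives a prescribed relative accuracy for all $k\geq1$ in both dimensions. If it grows polynomially, then $m=O(\log k)$ is sufficient. Statement (iii) gives convergence uniformly in time whenever the local energy decays exponentially, for example outside a smooth star-shaped sound-soft obstacle \cite{LMP}. In two dimensions, obstructions to long-time accuracy of local conditions are described in \cite{HHM}.

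The proofs rest on estimates of the outgoing sequence $\psi_j$. By \cite[\S7.3]{W},
\[
K_\nu(z)=\Big(\frac\pi{2z}\Big)^{1/2}\frac{e^{-z}}{\Gamma(\nu+\frac12)}\int_0^\infty e^{-\tau}\tau^{\nu-1/2}\Big(1+\frac\tau{2z}\Big)^{\nu-1/2}{\rm d}\tau,\quad|\arg z|<\pi.
\]
Let
\[
J_j(r)=\int_0^\infty e^{-\tau}\tau^{\nu-1/2}\Big(1+\frac\tau{2sr}\Big)^{\nu-1/2}\Big(\frac\tau{\tau+2sr}\Big)^j{\rm d}\tau.
\]
Differentiation gives $(r\partial_r+j)J_j=(j+\frac12-\nu)J_{j+1}$. Hence
\begin{equation}\label{psij}
\psi_j=\gamma e^{-sr}\big(\tfrac12-\nu\big)_jJ_j,
\end{equation}
where $(x)_j=x(x+1)\cdots(x+j-1)$ and $\gamma\neq0$ is independent of $r$ and $j$. Whenever $\Lambda_j>0$, we write
\[
X_j=\Lambda_j^{-1/2}\phi_j(1),\qquad Y_j=\Lambda_j^{-1/2}\psi_j(1).
\]

In three dimensions $\psi_j=0$ for $j>n$. In two dimensions the sequence does not terminate, and we first estimate its tail. For a single mode, the recurrence in question is the one used by Temme \cite{Te} to compute $K_\nu$. To obtain uniform bounds, we use a discrete form of Toupin's proof of the Saint-Venant principle \cite{To}.

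\begin{lemma}\label{l:tail}
Let $d=2$. Then $|\psi_{n+1}(r)|\leq\frac12|\psi_n(r)|$ for all $r>0$. Moreover, for $m>n$,
\[
|Y_m|^2\leq|s|^{-1}e^{-\eta(m-n)}|Y_n|^2,\qquad\eta=\tfrac13\min\big\{1,\sqrt{|s|/m}\big\}.
\]
\end{lemma}

\begin{proof}
For $j\geq n$, let
\[
h_j=\frac{|(\frac12-n)_j|}{(\frac12+n)_j},\quad\omega_j=\big(j+\tfrac12-n\big)h_j=\big(j+\tfrac12+n\big)h_{j+1},\quad D_j=J_j-J_{j+1}.
\]
Since $\Lambda_j=|(\frac12-n)_j|(\frac12+n)_j$, we have $|Y_j|^2=|\gamma e^{-s}|^2h_j|J_j(1)|^2$. Substituting \eqref{psij} into \eqref{rec} yields
\[
\omega_{j-1}D_{j-1}-\omega_jD_j=2rs\,h_jJ_j,\quad j>n.
\]
Thus $\Phi_j=\omega_jD_j\bar J_j$ satisfies $\Phi_j-\Phi_{j+1}=\omega_j|D_j|^2+2rs\,h_{j+1}|J_{j+1}|^2$. For $j\geq2$,
\[
\Big|\frac\tau{\tau+2sr}\Big|^j\leq\Big(1+\frac{4|sr|^2}{\tau^2}\Big)^{-j/2}\leq\frac{\tau^2}{2j|sr|^2}.
\]
So $J_j=O(1/j)$ for fixed $n,s,r$. As $\omega_j\leq j+\frac12$, it follows that $\Phi_j\to0$ and
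\begin{equation}\label{flux}
\Phi_j=\sum_{l\geq j}\big(\omega_l|D_l|^2+2rs\,h_{l+1}|J_{l+1}|^2\big).
\end{equation}
Taking the real part for $j=n$ gives $|D_n|^2\leq\Re(D_n\bar J_n)$. Therefore $|D_n|\leq|J_n|$ and $|J_{n+1}|=|J_n-D_n|\leq|J_n|$. The first assertion now follows from \eqref{psij}.

Let $r=1$, and let $\Theta_j$ be the sum in \eqref{flux} with $s$ replaced by $|s|$. Since $\sigma\geq0$, we have $\Theta_j\leq\sqrt2|\Phi_j|$. For $n\leq j<m$ we also have $\omega_j\leq2mh_{j+1}$, so that
\[
|\Phi_j|\leq\omega_j|D_j|^2+\omega_j|D_j||J_{j+1}|\leq\Big(1+\tfrac12\sqrt{m/|s|}\Big)(\Theta_j-\Theta_{j+1}).
\]
Hence $\eta\Theta_j\leq\Theta_j-\Theta_{j+1}$, and $\Theta_{j+1}\leq e^{-\eta}\Theta_j$. Finally, $2|s|h_m|J_m|^2\leq\Theta_{m-1}$ and $\Theta_n\leq\sqrt2\,\omega_n|J_n|^2=h_n|J_n|^2/\sqrt2$. These bounds and $e^\eta\leq2\sqrt2$ prove the second assertion.
\end{proof}

For the rest of this section, $p_j=e^{2\sigma r}|\psi_j|^2/\Lambda_j$ refers to the outgoing solution. By \eqref{up},
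\[
rp_n'+2np_n=2e^{2\sigma r}\Re(\psi_{n+1}\bar\psi_n)/\Lambda_n=:\varrho.
\]
Here $\varrho=0$ if $d=3$, and $\varrho\leq p_n$ if $d=2$ by Lemma \ref{l:tail}. Adding the identities \eqref{key} with the indices $j,\dots,n-1$, we obtain
\begin{equation}\label{sum}
rp_j'+2jp_j+4\sum_{l=j+1}^n(l+\sigma r)p_l=\varrho\leq p_n,\quad0\leq j\leq n.
\end{equation}
If $n\geq1$, it follows that every $p_j$ is nonincreasing. If $n=0$, then $p_0/r$ is nonincreasing. In all cases $|\psi(r)|^2/r$ is nonincreasing.

The next lemma is the central estimate.

\begin{lemma}\label{l:cheb}
Let $0<b_0<b<1$. Then
\[
|Y_j|^2\lesssim Q(b^2)^je^{-2\sigma}p_0(b_0),\quad0\leq j\leq n.
\]
\end{lemma}

\begin{proof}
For $n=0$ this follows from $p_0(1)\leq p_0(b_0)/b_0$. Let $n\geq1$. For $r>b$, write $r=b\cosh\theta$ with $\theta>0$, so that $r\partial_r=\coth\theta\,\partial_\theta$. The weights
\[
w_j=\frac{\sinh(2j+1)\theta}{\sinh\theta}
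\]
are Chebyshev polynomials of the second kind in $r/b$. They satisfy
\[
w_j-w_{j-1}=2\cosh2j\theta,\qquad w_j+w_{j-1}=2\coth\theta\sinh2j\theta,
\]
and hence $r(w_j-w_{j-1})'=2j(w_j+w_{j-1})$. Consider
\[
F=p_0+2\sum_{j=1}^np_j\cosh2j\theta=\sum_{j=0}^{n-1}w_j(p_j-p_{j+1})+w_np_n.
\]
By \eqref{key} and $rp_n'\leq-(2n-1)p_n$,
\begin{align*}
rF'&\leq\sum_{j=1}^n2j(w_j+w_{j-1})p_j-\sum_{j=0}^{n-1}w_j\big(2jp_j+2(j+1)p_{j+1}\big)-(2n-1)w_np_n\\
&=w_np_n.
\end{align*}
Since $w_n\leq2\coth\theta\cosh2n\theta$, we get $\partial_\theta F\leq F$. At $r=1$ we have $e^\theta\leq2/b$ and $e^{-2\theta}=Q(b^2)$. Therefore
\[
Q(b^2)^{-j}p_j(1)\leq F|_{r=1}\leq\frac2b\Big(p_0(b)+2\sum_{l=1}^np_l(b)\Big).
\]
By \eqref{sum}, $3\sum_{l=1}^np_l\leq-rp_0'$. We integrate this over $(b_0,b)$ against ${\rm d}r/r$ and use the monotonicity of $p_l$ to get
\[
3\log(b/b_0)\sum_{l=1}^np_l(b)\leq p_0(b_0).
\]
As $p_0(b)\leq p_0(b_0)$ and $p_j(1)=e^{2\sigma}|Y_j|^2$, the lemma follows.
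\end{proof}

\begin{lemma}\label{l:conv}
If $d=3$, then $p_0(\sqrt{r_1r_2})^2\leq p_0(r_1)p_0(r_2)$ for all $r_1,r_2>0$.
\end{lemma}

\begin{proof}
Let $x=1/r$. By \eqref{psij}, $p_j$ is $x^{2j}$ times the squared modulus of a polynomial in $x$. In particular, its coefficient of $x^{2j}$ is nonnegative. Equation \eqref{sum} with $\varrho=0$ reads
\[
(x\partial_x-2j)p_j=4\sum_{l=j+1}^n(l+\sigma/x)p_l.
\]
Comparing the coefficients of $x^i$ for $i>2j$, we see by downward induction on $j$ that every $p_j$ has nonnegative coefficients. The assertion is then the Cauchy--Schwarz inequality.
\end{proof}

\begin{lemma}\label{l:prod}
If $0<c_1<c_2\leq2$, then $N(c_1)|\psi(c_2)|\lesssim\ell(s)$. If $a_1<a_2\leq2$, then $(n+1)\|\phi\|_{L^2(0,a_1)}|\psi(a_2)|\lesssim\ell(s)$.
\end{lemma}

\begin{proof}
Let $g=r^{(1-d)/2}\bar\psi S$ for $c_1<r<c_2$ and $g=0$ elsewhere. In $B_{c_1}$ we have $G_0g=\|\psi\|_{L^2(c_1,c_2)}^2r^{(1-d)/2}\phi S$. Thus \eqref{free} gives $N(c_1)\|\psi\|_{L^2(c_1,c_2)}\lesssim\ell(s)$, and the first estimate follows because $|\psi|^2/r$ is nonincreasing. The angular part of the gradient gives $(n+1)\|\phi\|_{L^2(0,a_1)}\lesssim N(a_1)$, which proves the second one.
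\end{proof}

We can now bound the norm \eqref{delta} of the reflection operator. The next two lemmas hold for all $m\geq1$ and all $s\neq0$ with $\sigma\geq0$.

\begin{lemma}\label{l:3d}
Let $d=3$, $0<c_1<2-a_1$, and $q>Q(a_1c_1)$. Then $\delta(c_1)\lesssim q^m$.
\end{lemma}

\begin{proof}
Choose $a_2>a_1$ and $c_2>c_1$ with $a_2+c_2<2$ and $Q(a_2c_2)<q$. Let $b_0=\sqrt{a_2c_2}<1$, and choose $b\in(b_0,1)$ with $Q(b^2)\leq q$. If $n<m$, then $R_{mn}=0$. Let $n\geq m$. By Lemma \ref{l:reg} we have $|X_{m-1}|\leq|X_m|$, so \eqref{cas} gives
\[
1=\mu_{m-1}|X_mY_{m-1}-X_{m-1}Y_m|\leq(n+1)|X_m|\big(|Y_{m-1}|+|Y_m|\big).
\]
Together with Lemmas \ref{l:cheb} and \ref{l:conv}, this yields
\begin{align*}
|R_{mn}|=\frac{|Y_m|}{|X_m|}&\leq(n+1)|Y_m|\big(|Y_{m-1}|+|Y_m|\big)\lesssim(n+1)q^me^{-2\sigma}p_0(b_0)\\
&\leq(n+1)q^me^{\sigma(a_2+c_2-2)}|\psi(a_2)||\psi(c_2)|.
\end{align*}
The exponential factor is at most one. We insert this bound into \eqref{delta} and apply both estimates of Lemma \ref{l:prod}.
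\end{proof}

\begin{lemma}\label{l:2d}
Let $d=2$. There is $\kappa\in(0,1]$, depending only on $a_1$, such that $\delta(1)\lesssim\epsilon_m(s)$.
\end{lemma}

\begin{proof}
Fix $a_1<a_2<b<1$. Lemmas \ref{l:reg} and \ref{l:rel} give
\[
N(1)\lesssim|\phi_1(1)|=\mu_0|X_1|\leq(n+1)|X_m|.
\]
Hence $|R_{mn}|N(1)\lesssim(n+1)|Y_m|$. By Lemma \ref{l:cheb} with $b_0=a_2$ and Lemma \ref{l:tail},
\[
|Y_m|^2\lesssim|\psi(a_2)|^2\times
\begin{cases}
Q(b^2)^m&\text{if }n\geq m,\\
|s|^{-1}Q(b^2)^ne^{-\eta(m-n)}&\text{if }n<m.
\end{cases}
\]
Let $\kappa_0=\min\{1,-\log Q(b^2)\}$. Since $\eta\leq1$, in both cases
\[
|Y_m|\lesssim\ell(s)e^{-\kappa_0\eta m/2}|\psi(a_2)|.
\]
Now \eqref{delta} and Lemma \ref{l:prod} give the assertion with $\kappa=\kappa_0/6$.
\end{proof}

With these lemmas at hand, we prove the two theorems.

\begin{proof}[Proof of Theorem \ref{t:3d}]
Since $a\leq c$ and $a+c<2$, we can choose $a_1\in(a,1)$ and $c_1>\max(a_1,c)$ such that $a_1+c_1<2$ and $Q(a_1c_1)<q$. Note that $c_1$ may exceed $1$. Lemma \ref{l:3d} gives $\delta(a_1)\leq\delta(c_1)\lesssim q^m$. Applied with the radius $1$, it also gives $\delta(1)\lesssim1$. Statement (i) now follows from Lemma \ref{l:red}.

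By Lemma \ref{l:res}, there is a constant $C_1$ such that Lemma \ref{l:red} applies whenever $\sigma\geq C_1q^m$. This proves uniqueness in (ii). Let $\sigma_0>C_1q^m$. For $\sigma\geq\sigma_0$, denote by $\hat\xi$ and $\hat v$ the functions given by \eqref{rep} for the field $\hat u(s)$. They are analytic in $s$ and satisfy
\[
\|\hat\xi\|_{s,1}\lesssim(1+\sigma_0^{-1})\|\hat u\|_{H^1(\Sigma)},\qquad\tn{\hat v}_{s,c_1}\lesssim q^m\|\hat u\|_{H^1(\Sigma)}.
\]
By \eqref{hardy}, $\|u(t)\|_{H^1(\Sigma)}^2\lesssim E^0$. The Paley--Wiener theorem shows that $\hat\xi$ and $\hat v$ are the transforms of functions $\xi$ and $v$ which vanish for $t<0$, and that $u+\xi$ solves the truncated wave problem.

To obtain a bound at each time, take $\chi_2\in C_0^\infty(B_{c_1})$ which equals $1$ on $B_{\max(a_1,c)}$. The function $f=-[\Delta,\chi_2]v$ is supported in $\Sigma$, and Plancherel's theorem gives
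\begin{equation}\label{source}
\int_0^\infty e^{-2\sigma_0t}\|f\|_{L^2}^2\,{\rm d}t\lesssim q^{2m}\int_0^\infty e^{-2\sigma_0t}\|u\|_{H^1(\Sigma)}^2\,{\rm d}t\lesssim\frac{q^{2m}}{\sigma_0}E^0.
\end{equation}
Let $w$ solve the wave equation in the whole domain $\Omega$ with the source $f$ and zero initial data. Since $(s^2-\Delta)((\chi_2-\chi_0)\hat v)=\hat f+L_0\hat v$, we have
\[
\hat w=G\hat f=(\chi_2-\chi_0)\hat v-GL_0\hat v.
\]
Comparing with \eqref{rep}, we see that $\xi=w$ in $\Omega_c$. The energy inequality for $w$ and \eqref{source} yield
\[
E_c(\xi;t)^{1/2}\leq\int_0^t\|f(\tau)\|_{L^2}\,{\rm d}\tau\lesssim\frac{q^m}{\sigma_0}e^{\sigma_0t}(E^0)^{1/2}.
\]
By uniqueness, $\xi$ does not depend on $\sigma_0$. For a given $t>0$ we take $\sigma_0=C_1q^m+1/t$ and obtain
\[
E_c(\xi;t)^{1/2}\leq C_2q^mt\,e^{C_1q^mt}(E^0)^{1/2}\leq\big(e^{(C_1+C_2)q^mt}-1\big)(E^0)^{1/2},
\]
which is (ii).

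Under the assumptions of (iii), Lemma \ref{l:red} applies for all $\sigma>0$, so we may let $\sigma_0\to0$ in the first inequality of \eqref{source}. The definition of $M_*$ and Plancherel's theorem give $\|\partial_tw\|\leq M_*\|f\|$ in $L^2(\Sigma\times(0,\infty))$. Hence
\[
E_\infty(w;t)=2\Re\int_0^t\!\!\int_\Sigma f\,\partial_t\bar w\,{\rm d}x\,{\rm d}\tau\leq2M_*\|f\|_{L^2(\Sigma\times(0,\infty))}^2,
\]
and (iii) follows. The last assertion is proved in Example 1 of Section \ref{s:ex}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:2d}]
Take $a_1=(1+a)/2$. Statement (i) follows from Lemmas \ref{l:red} and \ref{l:2d}.

For $\sigma\geq\sigma_0>0$, we have $\epsilon_m(s)\leq\epsilon_m(\sigma_0)$ and $M(s)\lesssim\sigma_0^{-1}(1+\sigma_0^{-1})$. Thus (i) applies in this half-plane as soon as
\begin{equation}\label{small}
C_1\epsilon_m(\sigma_0)\,\sigma_0^{-1}(1+\sigma_0^{-1})\leq1,
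\end{equation}
where $C_1$ depends only on $a$. This holds for large $\sigma_0$, and existence and uniqueness follow as in the previous proof. Since $u^0=0$ in $\Sigma$, we have $\|u(t)\|_{H^1(\Sigma)}^2\lesssim(1+t^2)E^0$. Under \eqref{small}, statement (i) and Plancherel's theorem therefore give
\begin{equation}\label{t2}
\int_0^TE_1(\xi;t)\,{\rm d}t\lesssim e^{2\sigma_0T}\epsilon_m(\sigma_0)^2(1+\sigma_0^{-1})^7E^0.
\end{equation}
Choose $\sigma_0=\kappa^2m/(4T^2)$. Then $\sigma_0\leq m$, $1+\sigma_0^{-1}\lesssim T^2$, and $\epsilon_m(\sigma_0)\lesssim T^4e^{-\kappa^2m/(2T)}$. The left-hand side of \eqref{small} is $\lesssim T^8e^{-\kappa^2m/(2T)}$, and the right-hand side of \eqref{t2} is $\lesssim T^{22}e^{-\kappa^2m/(2T)}E^0$. If $m\geq CT\log(2T)$ with $C$ large enough, then \eqref{small} holds and (ii) follows with $\kappa'=\kappa^2/4$.
\end{proof}

\section{Examples}\label{s:ex}

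In this section, we give three examples which show the limits of the estimates. The first two have no scatterer, that is, $\mathcal O=\emptyset$, $\rho=1$, and $A=I$. If $u=G_0f$ with $f\in L^2(B_a)$, then $u_m-u=\cR_mf$ by \eqref{freebvp}. For $f=r^{(1-d)/2}\bar\phi S$ in $B_a$, this gives
\begin{equation}\label{ratio}
\frac{\|u-u_m\|_{L^2(B_c)}}{\|f\|_{L^2}}=|R_{mn}|\,\|\phi\|_{L^2(0,a)}\|\phi\|_{L^2(0,c)}.
\end{equation}

\medskip
{\em Example 1}. We show that the rate $Q(ac)$ in Theorem \ref{t:3d} is optimal, even at any single frequency. Let $d=3$ and fix $s\neq0$ with $\sigma\geq0$. The series for the spherical Bessel functions are
\[
\phi=\alpha e^{-sr}\sum_{l=0}^\infty\frac{(n+1)_l(2s)^l}{(2n+2)_l\,l!}r^{n+1+l},\qquad
\psi=\beta e^{-sr}\sum_{l=0}^n\frac{(-n)_l(2s)^l}{(-2n)_l\,l!}r^{l-n},
\]
where $(2n+1)\alpha\beta=1$ by the Wronskian. The map $y\mapsto y_m$ in \eqref{up} multiplies $e^{-sr}r^i$ by $(i)_m$. Using $(i)_l(i+l)_m=(i)_m(i+m)_l$, we obtain for $n\geq m$ that
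\begin{align*}
\phi_m(1)&=\alpha e^{-s}(n+1)_m\sum_{l=0}^\infty\frac{(n+1+m)_l(2s)^l}{(2n+2)_l\,l!},\\
\psi_m(1)&=\beta e^{-s}(-n)_m\sum_{l=0}^{n-m}\frac{(m-n)_l(2s)^l}{(-2n)_l\,l!}.
\end{align*}
Let $x=(1-ac)^{-1/2}$, $n=\lceil xm\rceil$, and $m\to\infty$. The terms of both sums are bounded by $|2s|^l/l!$. By dominated convergence, the sums tend to the nonzero limits $e^{s(1+1/x)}$ and $e^{s(1-1/x)}$. In the same way, $\phi/(\alpha r^{n+1})\to1$ uniformly on $(0,1]$. Hence \eqref{ratio} is, for large $m$, bounded above and below by positive multiples of
\[
\frac{(ac)^n\,(n!)^2}{n^2\,(n-m)!\,(n+m)!}.
\]
By Stirling's formula, the $m$th root of this quantity tends to
\[
\Big(\frac{ac\,x^2}{x^2-1}\Big)^x\,\frac{x-1}{x+1}=\frac{x-1}{x+1}=Q(ac).
\]
Since $M(s)\lesssim1$ and $\|u\|_{H^1(\Sigma)}\lesssim\|f\|_{L^2}$ by \eqref{free}, statement (i) fails for $q<Q(ac)$.

Suppose that (ii) holds for such a $q$. Take the function $f$ above for $s=1$, and let $(u^0,u^1)=(0,f)$. Then $\|\partial_t\xi(t)\|_{L^2(B_c)}\leq(e^{Cq^mt}-1)\|f\|_{L^2}$. The Laplace transform of $\partial_t\xi$ in $B_c$ equals $s\cR_m(s)f$ for large $\sigma$. If $Cq^m\leq1/2$, this identity extends to $s=1$ by analyticity. Thus $\|\cR_m(1)f\|_{L^2(B_c)}\leq2Cq^m\|f\|_{L^2}$ for all large $m$, which contradicts the limit just computed.

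\medskip
{\em Example 2}. In two dimensions the convergence at a fixed wavenumber is not geometric. Let $d=2$, $n=0$, and $s=-{\rm i}k$ with $k>0$. In terms of the Kummer function ${}_1F_1$ and the Tricomi function $\Psi$,
\[
\phi=r^{1/2}e^{-sr}{}_1F_1(\tfrac12;1;2sr),\qquad\psi=(\pi r)^{1/2}e^{-sr}\Psi(\tfrac12;1;2sr).
\]
The operator $z\partial_z+b$ maps ${}_1F_1(b;1;z)$ to $b\,{}_1F_1(b+1;1;z)$ and $\Psi(b;1;z)$ to $b^2\Psi(b+1;1;z)$; see \cite[\S13.3]{DLMF}. Hence
\[
R_{m0}=\frac{\Gamma(b)\Psi(b;1;2s)}{{}_1F_1(b;1;2s)},\qquad b=m+\tfrac12.
\]
For fixed $z\neq0$ with $\Re z\geq0$ and $b\to+\infty$, one has \cite[\S13.8(iii)]{DLMF}
\[
\Gamma(b)\Psi(b;1;z)\sim2e^{z/2}K_0(2\sqrt{bz}),\qquad{}_1F_1(b;1;z)\sim e^{z/2}I_0(2\sqrt{bz}).
\]
It follows that $|R_{m0}|\sim2\pi e^{-4\sqrt{km}}$. By \eqref{ratio}, the exponent $\kappa\sqrt{km}$ in Theorem \ref{t:2d}(i) is optimal up to the value of $\kappa$.

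\medskip
{\em Example 3}. Let $d\in\{2,3\}$, $m\geq2$, and $0<a<1$. We construct a homogeneous penetrable ball $B_a$ and initial data in it such that $e^{-\sigma_0t}u_m\notin L^2(0,\infty;H^1(B_1))$ for some $\sigma_0>0$. In particular, the exponential in Theorem \ref{t:3d}(ii) cannot be replaced by a polynomial in $t$ when $c=1$.

First we find a mode into which the boundary condition feeds energy. Let $n>m$. At $r=1$, set $y_m=0$ and $y_{m-1}=1$, and solve \eqref{rec} backwards. The solution $y$ of \eqref{ode} with $y(1)=y_0$ and $y'(1)=y_1-sy_0$ is entire in $s$, and it spans the space of solutions which satisfy the boundary condition. Let $\vartheta=3\pi/(4m)<\pi/2$ and $s={\rm i}\omega$ with $\omega=\mu_0\cos\vartheta$. As $n\to\infty$, the recurrence for $t_j=({\rm i}\mu_0)^{m-1-j}y_j$ tends to $t_{j-1}=2t_j\cos\vartheta-t_{j+1}$. Hence $t_j\to\sin((m-j)\vartheta)/\sin\vartheta$, and
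\[
\frac{y'(1)}{\mu_0y(1)}\to{\rm i}\Big(\frac{\sin(m-1)\vartheta}{\sin m\vartheta}-\cos\vartheta\Big)={\rm i}\sin\vartheta.
\]
Fix $n$ so large that $\Im(y'\bar y)>0$ at $r=1$. This quantity does not depend on $r$, because $s^2$ is real. Let $Z(s)$ be the logarithmic derivative of $r^{(1-d)/2}y$ at $r=a$. Then $Z$ is continuous near ${\rm i}\omega$ and $0<\arg Z({\rm i}\omega)<\pi$.

Next we match this mode to a ball. Let $Z_0(z)$ be the logarithmic derivative of $r^{1-d/2}I_\nu(zr)$ at $r=a$. If $\Im z^2>0$, Green's formula shows that $Z_0(z)$ is finite and $\Im Z_0(z)>0$. Also $Z_0(z)\to n/a>0$ as $z\to0$. Choose $\tau_0$ such that $\tau_0\omega a$ is slightly smaller than the first positive zero of the Bessel function of the first kind of order $\nu$. Then $Z_0({\rm i}\tau_0\omega)$ is finite and negative. For $s_0=\varepsilon+{\rm i}\omega$ with $\varepsilon>0$ small, we conclude that
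\[
0<\arg Z(s_0)<\arg Z_0(\tau_0s_0)<\pi.
\]
Since $\arg Z_0(\tau s_0)\to0$ as $\tau\to0$, the intermediate value theorem provides $\tau\in(0,\tau_0)$ and $\alpha>0$ with $Z(s_0)=\alpha Z_0(\tau s_0)$. Take $\mathcal O=\emptyset$, and let $A=\alpha I$ and $\rho=\alpha\tau^2$ in $B_a$. The last equation is the transmission condition at $r=a$. Hence there is a function $U\in H^1(B_1)$, equal to a radial function times $S$ and not identically zero in $B_a$, such that
\[
s_0^2\rho U-\nabla\cdot(A\nabla U)=0\quad\text{in }B_1,\qquad\cB_mU=0\quad\text{on }\Gamma.
\]

Finally, let $u^0=0$, and let $u^1=\overline U$ in $B_a$ and $u^1=0$ elsewhere. Suppose that $e^{-\sigma_0t}u_m\in L^2(0,\infty;H^1(B_1))$ for some $\sigma_0\in(0,\varepsilon)$. By analytic continuation, $\hat u_m(s_0)$ solves the same problem as $U$ with the source $\rho u^1$. Its coefficient along $S$ is proportional to that of $U$ for $r>a$. The boundary terms in Green's second formula therefore cancel, and
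\[
0=\int_{B_a}\rho u^1U\,{\rm d}x=\int_{B_a}\rho|U|^2\,{\rm d}x,
\]
which is a contradiction.

\section{Conclusion}\label{s:c}

We have proved that the Bayliss--Turkel conditions converge on a fixed circle or sphere as the order increases, for both the wave equation and the Helmholtz equation and for arbitrary bounded scatterers. In three dimensions the convergence is geometric, and its rate has been determined exactly. In two dimensions it holds although the far-field expansion diverges. Every order $m\geq2$ is unstable for some scatterer, but in three dimensions the growth rate is exponentially small in $m$, uniformly over all scatterers in $B_a$. The analysis concerns the continuous problem, and we have not determined the best constants $\kappa$ and $\kappa'$ or the optimal dependence on $T$ in two dimensions. These questions, the error of a finite element discretization, and the analogous conditions for electromagnetic and elastic waves are natural next steps.

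\end{document}
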